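# A finite-range Gibbs measure whose infinite cluster has critical probability one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Häggström and Schramm asked in 2000 whether an invariant finite-energy percolation $X$ on $\mathbb Z^d$ can percolate and yet satisfy $p_c(X)=1$. We show that it can, for every $d\ge2$. For $d\ge3$, the law of $X$ can be an ergodic Gibbs measure of an explicit finite-range ferromagnet. The construction uses hierarchical grids, as does Mester's slicing and folding of percolation clusters.

## 1. Introduction

A *percolation* $X$ is a random set of edges of $\mathbb Z^d$, called open. It is *invariant* if its law is preserved by all automorphisms of $\mathbb Z^d$. It has *finite energy* if the conditional probabilities
$$\mathbb P(e\in X\mid X\setminus\{e\})\tag{1}$$
lie almost surely in $(0,1)$. Let $X^q$ be obtained by keeping each edge of $X$ independently with probability $q$. Then $p_c(X)=1$ means that for every $q<1$, almost surely $X^q$ has no infinite cluster. We write $p_c=p_c(\mathbb Z^d)$.

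**Question** ([BHS, Question 1.1], restated as [BT, Question 1]). *Is there an invariant finite-energy percolation $X$ on $\mathbb Z^d$ which almost surely percolates and satisfies $p_c(X)=1$?*

A negative answer would have derived $\theta(p_c)=0$ for Bernoulli percolation from symmetry and finite energy alone.

### Previous results

- Benjamini, Häggström and Schramm [BHS] gave an example that is insertion tolerant. Its infinite cluster passes through threads that are open with probability one, and it is not deletion tolerant.
- Adding Bernoulli edges to a spanning subgraph with no finite components always gives $p_c(X)<1$. This is due to [BHS] for $d=2$ and to Benjamini and Tassion [BT] for all $d$.
- Angel and Hutchcroft [AH] constructed a bounded-degree unimodular random graph with an infinite cluster at criticality.
- Bernoulli percolation itself is never an example. Indeed, $\theta(p_c)=0$ was proved for all $d\ge2$ in 2026, through an inequality conjectured by Kozma and Nitzan [KN]. See [Go] for an exposition and for the original proofs, released by Anthropic and by OpenAI.
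- Baldasso [Ba] excluded percolation at criticality for symmetric, positively associated planar families with a quantitative decoupling property.

To my knowledge the Question has remained open in every dimension.

### New results

Call two edges *coupled* if both are parallel to some $e_i$ and they differ by a translation $\pm5e_j$ with $j\ne i$. Put $\sigma_e=1$ for open edges and $\sigma_e=-1$ for closed edges, and let
$$H(\sigma)=-\sum_{\{e,f\}\text{ coupled}}\sigma_e\sigma_f .$$
This ferromagnetic interaction has finite range and all the symmetries of $\mathbb Z^d$. Each of its Gibbs measures is a Markov random field for which (1) is bounded away from $0$ and $1$.

**Theorem 1.** *Let $d\ge3$. At every sufficiently large inverse temperature $\beta$, the interaction $H$ has an invariant, translation-ergodic Gibbs measure under which, almost surely:*

*(a) $X$ has an infinite cluster;*

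*(b) $p_c(X)=1$;*

*(c) no slab $\{|x_j|\le h\}$ contains an infinite open path.*

By (c), the Grimmett–Marstrand slab theorem also fails for finite-range Gibbs measures. A much shorter construction, which gives up the Markov property, covers the plane too.

**Theorem 2.** *Let $d\ge2$ and $p_c<b<1$. There is an invariant percolation $X$ which almost surely percolates, has $p_c(X)=1$, and has conditional probabilities (1) in $[p_c,b]$. It is positively associated and is a factor of i.i.d. variables, hence mixing.*

**Corollary 3.** *Let $d\ge 2$ and $0<a\le b<1$. An example as in the Question with conditional probabilities in $[a,b]$ exists if and only if $a\le p_c<b$.*

I do not know whether a Markov example exists for $d=2$.

### The idea

Mester [M] starts from the hierarchical grids of Häggström and Mester [HM]. He slices their roads and folds the slices through an extra dimension. This yields infinitely many pieces that cross one another without interacting, each robust against noise.

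We also use hierarchical grids, and a loosely similar splitting serves as a memory. The interaction $H$ slices the edge set into infinitely many crossing, non-interacting sheets. When $d\ge3$, each sheet is robust enough to retain one bit, its Ising phase. A local interaction can therefore store an entire hierarchical grid of walls.

We store a network whose links are folded off their axes, so that a wall cuts it into short parallel wires. The walls are made just thin enough for thermal noise to open a few tunnels. Each tunnel has many bounded bottlenecks, so any thinning closes it.

Logarithmic widths tuned to a threshold also appear in the wedges of [CC]. Our renormalisation is in the spirit of [NS]. Theorem 2 starts from the random annuli of [BHS].

Distances are in the sup norm, and $\Lambda(x,r)$ is the ball of radius $r$ about $x$. In Sections 2–6 we assume $d\ge3$.

## 2. Sheets

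A *sheet* is a connected component of the graph on edges given by coupling. Each sheet is a copy of $\mathbb Z^{d-1}$, and $H$ is a sum of independent nearest-neighbour Ising models, one per sheet.

A *pattern* $Q$ is a union of sheets. Let $\mu_Q$ be the product of the plus states on the sheets in $Q$ and the minus states on all other sheets. It is a Gibbs measure for $H$. We use the following standard facts, valid for $\beta\ge\beta_0(d)$; see [FV, Chapters 3 and 5]. The constants $c,C$ in them depend only on $d$.

**(F1) Monotonicity.** The measure $\mu_Q$ satisfies the FKG inequality. Its marginal on an edge set $S$ depends only on $Q\cap S$ and is stochastically increasing in $Q\cap S$. Each edge is open with probability at least $\rho:=e^{-4d\beta}$.

**(F2) Mixing.** If events $E,E'$ depend on finite edge sets $S,S'$, then
$$|\mu_Q(E\cap E')-\mu_Q(E)\mu_Q(E')|\le C|S||S'|e^{-c\,\mathrm{dist}(S,S')}.$$
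To see this, note that $|X\cap S|\pm\mathbf 1_E$ and $|X\cap S'|\pm\mathbf 1_{E'}$ are increasing. By FKG the left side is at most $\mathrm{Cov}(|X\cap S|,|X\cap S'|)$. Now use exponential decay of the truncated two-point function at low temperature.

**(F3) Peierls bounds.** A *defect* is a closed edge of $Q$ or an open edge outside $Q$. A *droplet* is a connected component of the defects in a sheet. All droplets are almost surely finite. The *contour* $\gamma$ of a droplet is the set of coupled pairs joining it to the infinite component of its complement in the sheet. We have:

- the edges enclosed by $\gamma$ form a set of diameter at most $5|\gamma|$;
- at most $C^\ell$ possible contours of size $\ell$ enclose a given edge;
- given distinct contours $\gamma_1,\dots,\gamma_k$ all occur with probability at most $\exp(-2\beta\sum_i|\gamma_i|)$.

In particular, the probability that a given edge is a defect tends to $0$ as $\beta\to\infty$, uniformly in $Q$.

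## 3. The folded network and its walls

The *link* from $0$ to $5e_j$ consists of:

- the straight paths from $0$ to $2e_j$ and from $3e_j$ to $5e_j$;
- two *plates*, made of all edges inside $\{x:x_j=a,\ |x_i|\le1\text{ for }i\ne j\}$ for $a=2$ and for $a=3$;
- the $2^{d-1}$ *bridges*, the edges parallel to $e_j$ that join corresponding corners of the plates.

Let $\mathcal N$ be the union of the translates of these $d$ links by $5\mathbb Z^d$. Distinct links meet only at points of $5\mathbb Z^d$. The network $\mathcal N$ is preserved by permutations and sign changes of the coordinates. Because of the folding, a path through a link must use edges of all $d$ directions.

Fix an odd multiple $T$ of $5$ with $T\ge500d$. Let $W=(W_1,\dots,W_d)$, where each $W_i\subset\mathbb R$ is a union of intervals $[kT,(k+1)T]$ with $k\in\mathbb Z$, called *walls*.

Define $Q(W)$ by deleting edges from $\mathcal N$ as follows. Consider an edge parallel to $e_i$ whose midpoint has $i$-th coordinate $a$. Delete it if $a\in W_i$ and either it is a plate edge, or it is a bridge and $a\in T/2+T\mathbb Z$. This rule is constant on each sheet, so $Q(W)$ is a pattern. It decreases as $W$ increases.

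For an integer $t\ge1$ let $\Sigma_t=\{0\le x_1\le Tt\}$. If $W_1\supset[0,Tt]$, then
$$\text{the components of }Q(W)\text{ restricted to }\Sigma_t\text{ have diameter at most }T.\tag{2}$$
Indeed, within $\Sigma_t$ every link in a direction $j\neq1$ is broken, and each line of links in direction $1$ is cut once in every length $T$.

The next lemma finds bottlenecks in a tunnel through a wall. We cannot simply bound the volume of the tunnel, since a droplet costs only its perimeter.

**Lemma 4.** *There is $A=A(d)$ such that the following holds for all $\beta\ge\beta_1(d)$. Let $W_1\supset[0,Tt]$, let $u$ be a vertex with $u_1=0$, and let $\mathcal C$ be the open cluster of $u$ within $\Sigma_t$ under $\mu_{Q(W)}$. There is a random integer $M\ge0$, with $\mathbb P(M\ge k)\le e^{-\beta k}$ for all $k\ge1$, such that:*

*(i) $\mathcal C\subset\Lambda(u,A(M+1))$;*

*(ii) if $M<10dt$, then for at least $t$ integers $h\in[0,Tt)$ the cluster $\mathcal C$ has at most $A$ vertices in $\{x_1=h\}$.*

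*Proof.* To each possible contour $\gamma$ assign a ball of radius $5|\gamma|+T$, centred at a fixed endpoint of an edge enclosed by $\gamma$. This ball contains the $T$-neighbourhood of the droplet. Call $\Lambda(u,T)$ the root ball.

Let $x\in\mathcal C$, and list the edges outside $Q(W)$ along an open path from $u$ to $x$ in $\Sigma_t$. By (2), the root ball followed by the balls of their droplets is a chain in which consecutive balls intersect and the last ball contains $x$.

We grow a family $\mathcal G$ of balls, starting with the root ball alone. Its *weight* is the total size of its contours. Stop if the concentric doubles of the balls of $\mathcal G$ cover $\mathcal C$. Otherwise take an uncovered $x\in\mathcal C$ and a chain leading to it. Keep the part of the chain from its last member of $\mathcal G$ onwards, and erase repetitions.

This gives balls of radii $r_0,r_1,\dots,r_l$, with $l\ge1$, of which only the first is in $\mathcal G$. Since $x$ is outside the double of that ball,
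$$2r_0<r_0+2(r_1+\dots+r_l).$$
Hence consecutive centres can be joined by lattice paths of total length at most
$$d\,\bigl(r_0+2(r_1+\dots+r_l)\bigr)\le4d(r_1+\dots+r_l).$$
Add the $l$ new balls to $\mathcal G$ and repeat. Let $M$ be the supremum of the weights reached.

At a stage of weight $w\ge1$, all centres lie on a connected subgraph that contains $u$ and has at most $4d(T+5)w$ edges. They are therefore visited by a walk from $u$ of length $8d(T+5)w$. The family of contours is determined by this walk, the number of contours centred at each step, and their sizes and shapes. So there are at most $C_1^w$ possible families, with $C_1=C_1(d)$. By (F3), for large $\beta$,
$$\mathbb P(M\ge k)\le\sum_{w\ge k}C_1^we^{-2\beta w}\le e^{-\beta k}.$$
The weight increases at each step, so the procedure stops almost surely. The final doubled balls cover $\mathcal C$, which gives (i) for a suitable $A$.

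Suppose $M<10dt$. The doubled ball of a contour with $|\gamma|\ge T$ meets at most $25|\gamma|$ hyperplanes $\{x_1=h\}$. Together these balls meet at most $250dt\le Tt/2$ hyperplanes.

The other doubled balls, including the root's, number at most $10dt$. Each has at most $(24T+1)^d$ vertices. If $A\ge10d(24T+1)^d$, at most $t$ hyperplanes contain more than $A$ of their vertices. At least $Tt/2-t\ge t$ values of $h$ remain. ∎

## 4. Blocks

Put $K_n=2^n$. Let $n_0=n_0(d)\ge6$ be large, and let $(t_n)_{n\ge n_0}$ be nonnegative integers to be chosen later.

A *level-$n_0$ interval* has length $s_{n_0}=2^{n_0}T$ and no walls. A *level-$(n+1)$ interval* consists of $K_n$ level-$n$ intervals, with a wall of length $Tt_n$ between each two consecutive ones. Its length is
$$s_{n+1}=K_ns_n+(K_n-1)Tt_n .$$

A *level-$n$ block* is a product of $d$ closed level-$n$ intervals with endpoints in $T\mathbb Z$. It carries the marginal of $\mu_{Q(W)}$, where $W$ consists of the walls of those intervals. By (F1), walls elsewhere do not affect this marginal. A level-$(n+1)$ block contains $K_n^d$ level-$n$ *sub-blocks*.

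The *ports* of a level-$n_0$ block are the centres of its faces. The ports on a face of a larger block are those of the sub-block faces contained in it. Thus each face of a level-$n$ block has
$$F_n=\prod_{j=n_0}^{n-1}K_j^{d-1}$$
ports. Set
$$\alpha_n=\prod_{j=n_0}^{n-1}\bigl(1-(2/K_j)^{d-1}\bigr)\ge\tfrac34 .$$

A level-$n$ block is *good* if some open cluster within it contains at least $\alpha_nF_n$ ports of every face. This is an increasing event. The cluster is unique, and we call it the *giant*. Two blocks are *joined* if both are good and their giants are connected within the smallest box containing both blocks. Define:

- $\varepsilon_n$, the probability that a level-$n$ block is not good;
- $\lambda_n$, the probability that two given neighbouring sub-blocks of a level-$(n+1)$ block are both good but not joined.

If $t_n=0$, neighbouring good sub-blocks are always joined, because their giants share a port. In that case $\lambda_n=0$.

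Call a block *regular* if all its sub-blocks outside some $2\times\dots\times2$ array are good.

**Lemma 5.** *Suppose that*
$$\varepsilon_n\le K_n^{-5d}.\tag{$\mathrm H_n$}$$
*Then a level-$(n+1)$ block is irregular with probability at most $2K_n^{-8d}$. If also $\lambda_n\le K_n^{-7d}$, then $(\mathrm H_{n+1})$ holds.*

*Proof.* An irregular block contains two non-good sub-blocks at distance at least $s_n\ge2^n$. By (F2), a given such pair has probability at most $\varepsilon_n^2+Cs_n^{2d}e^{-cs_n}$. This is at most $2K_n^{-10d}$ if $n_0(d)$ is large. There are at most $K_n^{2d}$ pairs, which proves the first claim.

Suppose the block is regular and all neighbouring good sub-blocks are joined. The sub-blocks outside the exceptional array form a connected set, so their giants lie in one cluster. On each face this cluster has at least
$$(K_n^{d-1}-2^{d-1})\alpha_nF_n=\alpha_{n+1}F_{n+1}$$
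ports. So the block is good, and this cluster is its giant. Consequently
$$\varepsilon_{n+1}\le2K_n^{-8d}+dK_n^d\lambda_n\le(d+2)K_n^{-6d}\le(2K_n)^{-5d}.\qquad∎$$

From now on fix any $\beta\ge\max(1,\beta_0,\beta_1)$ so large that any given $d(s_{n_0}+1)^d$ edges of a pattern are all open with probability at least $1-K_{n_0}^{-5d}$. This is possible by (F3). Since $\mathcal N$ connects all ports within a level-$n_0$ block, $(\mathrm H_{n_0})$ holds.

## 5. A wall that is barely crossed

A level-$n$ sub-block $B$ is *interior* if it does not touch the boundary of its parent block. Let $B^+$ be its $Tt_n$-neighbourhood, which consists of $B$ and the walls around it.

**Proposition 6.** *Fix $m\ge n_0$ and $(t_j)_{j<m}$ such that $(\mathrm H_m)$ holds. Fix $q\in(0,1)$ and $k\ge1$. For every sufficiently large $n$, after setting $t_j=0$ for $m\le j<n$, we can choose $t_n\ge1$ with $Tt_n\le2^{-n}s_n$ such that:*

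*(a) $\lambda_n\le K_n^{-7d}$;*

*(b) an interior level-$n$ sub-block $B$ is connected to $\partial B^+$ in $X^q$ with probability at most $1/k$;*

*(c) for each slab $\{|x_j-a|\le k\}$, such a $B$ is connected to $\partial B^+$ by an open path of $X$ in that slab with probability at most $1/k$.*

*Proof.* Constants may now depend on everything fixed so far, but not on $n$. By Lemma 5, $(\mathrm H_j)$ holds for $m\le j\le n$.

Write $s=s_m$. Let $\nu=\mu_{Q(W)}$, where $W_1=\mathbb R$ and each other $W_i$ is the $s$-periodic extension of the walls of the level-$m$ interval $[0,s]$. Define
$$\pi(t)=\max_{u:\,u_1=0}\nu\bigl(u\leftrightarrow\{x_1=Tt\}\text{ in }\Sigma_t\bigr).$$

**Step 1: choice of the thickness.** We claim that
$$e^{-5d\beta t}\le\pi(t)\le Ce^{-ct},\qquad \pi(t+1)\ge\rho^T\pi(t).\tag{3}$$

For the lower bound, follow a shortest path along the line of links in direction $1$ through $(0,s_{n_0}/2,\dots,s_{n_0}/2)$. In each length $T$, exactly one of its edges is missing from the pattern. The others are all open with probability at least $1/2$. FKG gives $\pi(t)\ge(\rho/2)^t\ge e^{-5d\beta t}$.

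The upper bound follows from Lemma 4(i). For the last inequality, extend a crossing by $T$ straight edges. These lie in distinct sheets that have no edge in $\Sigma_t$, so they are independent of one another and of the crossing.

Put $F=F_{n-1}$. Let $t=t_n$ be the largest integer with $\pi(t)\ge1/F$, and write $\pi=\pi(t)$. Since $\log F\asymp n^2$, (3) gives
$$t\asymp n^2,\qquad 1\le F\pi\le\rho^{-T},\qquad s_n^{d-1}\pi\le C2^{dn}.\tag{4}$$
The last bound uses $s_n=s\prod_{j=m}^{n-1}2^j$. This formula also gives $Tt\le2^{-n}s_n$ for large $n$. By (3), the variable $M$ of Lemma 4 satisfies
$$\nu(M\ge10dt)\le e^{-5d\beta t}\pi.\tag{5}$$

**Step 2: proof of (b) and (c).** Stop a path from $B$ when it first reaches $\partial B^+$. It contains a crossing, within $B^+$, of one of the $2d$ surrounding walls. Apply a lattice symmetry so that this wall is $\Sigma_t$ and $B=[-s_n,0]\times[0,s_n]^{d-1}$.

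In each transverse coordinate, the actual walls agree with the periodic ones on $[0,s_n]$, and the rest of the range of $B^+$ is entirely wall. By (F1), the configuration in $B^+\cap\Sigma_t$ is dominated by $\nu$.

Under $\nu$, suppose the cluster of $u$ crosses $\Sigma_t$ and $M<10dt$. Lemma 4(ii) gives $t$ disjoint sets, each of at most $A$ edges, such that every open crossing from $u$ uses an edge of each set. Thinning deletes each set independently with probability at least $(1-q)^A$. By (5), the probability of a thinned crossing from $u$ is at most
$$\pi\bigl[(1-(1-q)^A)^t+e^{-5d\beta t}\bigr]\le2\pi e^{-ct}.$$
There are at most $2d(3s_n)^{d-1}$ starting points. By (4), the probability in (b) is at most $C2^{dn}e^{-cn^2}$, which tends to $0$.

In (c), the crossed wall cannot be normal to $e_j$ once $Tt>2k$. So there are at most $2d(2k+1)(3s_n)^{d-2}$ starting points, each with crossing probability at most $\pi$. By (4) the total is at most $C2^{dn}/s_n$, which tends to $0$.

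**Step 3: tunnels with prescribed ends.** Put $r=10dAt$, and let $u$ attain the maximum defining $\pi$. By Lemma 4(i) and (5), there is $v$ with $v_1=Tt$ and $|v-u|\le r$ such that
$$\nu\bigl(u\leftrightarrow v\text{ in }\Sigma_t\cap\Lambda(u,r)\bigr)\ge\frac{\pi}{2(2r+1)^{d-1}}.$$
Choose $z\in\{Tt\}\times s\mathbb Z^{d-1}$ with $|z-(v-u)|\le s$. For a vertex $y$ with $y_1=0$, set
$$E_y=\{y\leftrightarrow y+z\text{ in }\Sigma_t\cap\Lambda(y,2r)\}.$$

By periodicity we may translate $(u,v)$ so that $|u-y|\le s$, and then $|v-(y+z)|\le2s$. Connecting $y$ to $u$ and $v$ to $y+z$ takes at most $3ds$ further edges. By FKG this costs a factor of at least $\rho^{3ds}$. So for large $n$ and every $y$,
$$t^{-d}\pi\le\nu(E_y)\le\pi.\tag{6}$$

**Step 4: joining two level-$(n-1)$ blocks.** Let $D$ and $D'$ be level-$(n-1)$ blocks facing each other across a wall of length $Tt$. Choose coordinates so that the box between them is $V=[0,Tt]\times[0,s_{n-1}]^{d-1}$. The configuration in $V$ has the same law as under $\nu$.

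Let $Y$ be the set of ports on the face $D\cap V$ at distance more than $2r$ from the boundary of that face. The ports are arranged $s$-periodically, so $|Y|=(1-o(1))F$. For $y\in Y$, the point $y+z$ is a port of $D'$, and $E_y$ depends only on edges of $V$.

Let $G_y$ be the increasing event that $D$ is good and $y$ is in its giant. Define $G'_{y+z}$ likewise for $D'$. By the definition of goodness and $(\mathrm H_{n-1})$, both $\sum_{y\in Y}\mathbb P(G_y)$ and $\sum_{y\in Y}\mathbb P(G'_{y+z})$ are at least $(3/4-o(1))F$. Since $aa'\ge a+a'-1$ for $a,a'\in[0,1]$, for large $n$ we have
$$\sum_{y\in Y}\mathbb P(G_y)\,\mathbb P(G'_{y+z})\ge F/3 .$$

Let $Z$ count the $y\in Y$ for which $G_y\cap E_y\cap G'_{y+z}$ occurs. By FKG, (4) and (6),
$$\mathbb EZ\ge t^{-d}/3.$$
For the second moment, bound $\nu(E_y\cap E_{y'})$ by $\pi$ when $|y-y'|\le t^2$, and use (F2) otherwise. Since $\log F=O(t)$ and $F\pi\le C$,
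$$\mathbb EZ^2\le F(2t^2+1)^{d-1}\pi+F^2\pi^2+CF^2r^{2d}e^{-c(t^2-4r)}\le Ct^{2d-2}.$$
By Cauchy–Schwarz, for large $n$,
$$\mathbb P(D\text{ and }D'\text{ are joined})\ge\mathbb P(Z>0)\ge t^{-4d}.\tag{7}$$

**Step 5: proof of (a).** Let $B,B'$ be neighbouring level-$n$ blocks. Take every second facing pair of their sub-blocks along one row of the facing faces. This gives $2^{n-2}$ pairs, whose enclosing boxes are at mutual distance at least $s_{n-1}$. Form $2^d+1$ disjoint groups of $g=\lfloor2^{n-2}/(2^d+1)\rfloor$ pairs each.

By (7) and repeated use of (F2), a given group has no joined pair with probability at most
$$(1-t^{-4d})^g+Cg\,s_n^{2d}e^{-cs_{n-1}}=o(K_n^{-8d}),$$
because $t=O(n^2)$ and $g\ge c2^n$.

Suppose every group has a joined pair and both $B$ and $B'$ are regular. The two exceptional arrays affect at most $2^d$ facing pairs, so some joined pair avoids them. Since $t_{n-1}=0$, the proof of Lemma 5 shows that the giants of this pair lie in the giants of $B$ and $B'$. Hence $B$ and $B'$ are joined. Therefore, for large $n$,
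$$\lambda_n\le4K_{n-1}^{-8d}+o(K_n^{-8d})\le K_n^{-7d}.\qquad∎$$

## 6. Proof of Theorem 1

**The scales.** Apply Proposition 6 for $k=1,2,\dots$ with $q=k/(k+1)$, obtaining levels $n(1)<n(2)<\cdots$. Start with $m=n_0$, and afterwards take $m=n(k-1)+1$. Lemma 5 supplies $(\mathrm H_m)$ at each stage. The resulting sequence satisfies, for every $n\ge n_0$,
$$\varepsilon_n\le K_n^{-5d},\qquad\lambda_n\le K_n^{-7d},\qquad Tt_n\le2^{-n}s_n.\tag{8}$$

**Stationary walls.** Place the origin at a uniformly chosen integer point of a level-$N$ interval, and let $N\to\infty$. For this purpose regard intervals as half-open. The probability that the origin occupies a given position in a level-$n$ interval converges to $\delta_n/s_n$, where
$$\delta_n=\prod_{j\ge n}\frac{K_js_j}{s_{j+1}}.$$
By (8), $\delta_n\to1$.

In the limit we obtain nested level-$n$ intervals $I_n\ni0$, defined for all large $n$ and exhausting the line. Given that $I_n$ exists, it is uniform among the $K_n$ subintervals of $I_{n+1}$. This is the standard rank-one cutting-and-stacking construction, so the resulting random hierarchy is stationary and ergodic under $\mathbb Z$. It is reflection invariant because every level-$n$ interval is symmetric.

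Let $\xi$ consist of $d$ independent copies of this hierarchy, one for each coordinate. Its law is invariant under all automorphisms of $\mathbb Z^d$. It is translation-ergodic, since the $i$-th coordinate shift acts ergodically on the $i$-th copy and fixes the others.

Let $Q_\xi$ be the pattern defined by these walls, with the construction of Section 3 translated to a corner of a block of $\xi$. The choice of corner does not matter, as corners differ by elements of $T\mathbb Z^d$. Given $\xi$, sample $X$ from $\mu_{Q_\xi}$.

The law of $X$ is a mixture of Gibbs measures for $H$, so it is a Gibbs measure for $H$. It is invariant because the construction commutes with lattice automorphisms.

For ergodicity, average a local function $f(X)$ over the translations in a large box. By (F2), the conditional variance of this average given $\xi$ tends to zero. By ergodicity of $\xi$, its conditional mean tends to $\mathbb Ef(X)$. Hence $X$ is ergodic.

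**Proof of (a).** Condition on $\xi$. Let $B_n$ be the level-$n$ block containing the origin, which exists for all large $n$. By (8),
$$\sum_n\bigl(K_n^d\varepsilon_n+dK_n^d\lambda_n\bigr)<\infty.$$
By Borel–Cantelli, for all large $n$ every sub-block of $B_{n+1}$ is good and all neighbouring sub-blocks are joined. The giant of $B_n$ is then contained in the giant of $B_{n+1}$. The union of these giants is infinite and connected.

**Proof of (b).** Fix $q<1$. The probability that $B_{n(k)}$ exists and is interior tends to $1$ as $k\to\infty$. Once $k/(k+1)\ge q$, Proposition 6(b) gives
$$\mathbb P(0\leftrightarrow\infty\text{ in }X^q)\le o(1)+1/k.$$
So this probability is zero. By stationarity, $X^q$ almost surely has no infinite cluster. Taking rational $q\uparrow1$ gives $p_c(X)=1$ almost surely.

**Proof of (c).** The same argument with Proposition 6(c) shows that, for each $j$ and $h$, almost surely no infinite open path from the origin stays in $\{|x_j|\le h\}$. Since $h$ is arbitrary, stationarity gives the claim for all starting points. ∎

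## 7. Proofs of Theorem 2 and Corollary 3

Now let $d\ge2$. We use two classical facts about Bernoulli percolation [Gr]. Above $p_c$, the infinite cluster is unique. Below $p_c$, the probability that a vertex is connected to distance $r$ decays exponentially in $r$.

**Construction.** Fix a strictly decreasing sequence $p_n\downarrow p_c$ with $p_1=b$. Let $(U_e)$ be i.i.d. uniform on $[0,1]$, and let $\omega_n=\{e:U_e\le p_n\}$. Let $x_n$ be the first vertex of the infinite cluster of $\omega_n$ in a fixed enumeration of $\mathbb Z^d$.

By uniqueness, $x_n$ and $x_{n+1}$ are connected in $\omega_n$. We can therefore choose increasing radii $R_n$ such that the following event $J_n$ has probability at least $1-2^{-n}$: within $\Lambda(0,R_n)$, the $\omega_n$-cluster of $x_n$ contains $x_{n+1}$ and has at least $n$ vertices.

Next choose integers $L_n\ge R_n$ tending to infinity. Independently of each other and of $(U_e)$, declare each $z\in\mathbb Z^d$ an *$n$-centre* with probability $L_n^{-d}$, for each $n$. The *$n$-shell* of an $n$-centre $z$ is the set of edges inside
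$$\{x:L_n\le|x-z|\le L_n+\lceil\sqrt{L_n}\,\rceil\}.$$
The probability that some $n$-shell meets $\Lambda(0,R_n)$ is at most $C(R_n+\sqrt{L_n})/L_n$. Take $L_n$ so large that this is at most $2^{-n}$. Define
$$p(e)=\inf\bigl(\{b\}\cup\{p_n:e\text{ lies in an }n\text{-shell}\}\bigr),\qquad X=\{e:U_e\le p(e)\}.$$

**Basic properties.** The process $X$ is an automorphism-equivariant factor of i.i.d. variables. It is decreasing in each $U_e$ and in each centre indicator, so it is positively associated by Harris's inequality. Given the centres and all other edges, $e$ is open with probability $p(e)\in[p_c,b]$. Averaging over the centres shows that (1) lies in $[p_c,b]$.

**$X$ percolates.** By Borel–Cantelli, for all large $n$ the event $J_n$ occurs and no $n$-shell meets $\Lambda(0,R_n)$. The radii increase, so for large $n$ no shell of index at least $n$ meets $\Lambda(0,R_n)$. Thus $X\supset\omega_n$ in that box. All $x_n$ with $n$ large therefore lie in one cluster of $X$, and this cluster is infinite.

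**$X^q$ does not percolate.** Fix $q<1$, and choose $p'<p_c$ with $qp_n\le p'$ for all large $n$. The events that some $n$-centre satisfies $|z|<L_n$ are independent, and each has probability at least $1-e^{-1}$. So shells of arbitrarily large index surround the origin almost surely.

Condition on the centres. In such an $n$-shell, with $n$ large, $X^q$ is dominated by Bernoulli($p'$) percolation. It crosses the shell with probability at most $CL_n^{d-1}e^{-c\sqrt{L_n}}$, which tends to $0$. Hence the $X^q$-cluster of the origin is almost surely finite, and $p_c(X)=1$. This proves Theorem 2. ∎

**Proof of Corollary 3.** If $a\le p_c<b$, use Theorem 2. Conversely, a process with conditional probabilities in $[a,b]$ dominates Bernoulli($a$) percolation and is dominated by Bernoulli($b$) percolation. If $a>p_c$, then $p_c(X)\le p_c/a<1$. If $b\le p_c$, then $X$ does not percolate. The endpoint $b=p_c$ is the only place in this paper where we use $\theta(p_c)=0$ [KN, Go]. ∎

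**Remark.** The family $\{e:U_e\le\lambda p(e)/b\}$, for $\lambda\in[0,1]$, is monotone, invariant, positively associated and mixing, and its local probabilities are continuous in $\lambda$. It percolates at its critical value $\lambda=b$. So the quantitative decoupling hypothesis in [Ba, Theorem 1.1] cannot be replaced by ordinary mixing.
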